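\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{Assumption}{Assumption}
\newtheorem{propo}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}

\newcommand{\Iion}{\mathcal{I}_{ion}}
\newcommand{\Ii}{\mathcal{I}_{s,i}}
\newcommand{\Ie}{\mathcal{I}_{s,e}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\om}{\omega}

\title{\textbf{A Cut-off Proof of Exact Controllability for the One-Dimensional Monodomain Equations with Moving Controls}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short constructive proof of the theorem of Kunisch and Souza on exact controllability to trajectories for the one-dimensional monodomain equations with a moving control. A control region that sweeps the interval separates the initial time from the final time. The control is obtained by passing, inside this region, from the uncontrolled solution to the target by means of a cut-off function. No Carleman inequality, linearization or inverse mapping theorem is used. The result is global: a state can be steered to a trajectory if and only if the two initial gating variables differ by an $H^2$ function satisfying the Neumann conditions.
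\end{abstract}

\noindent{\bf Keywords:} monodomain equations, FitzHugh--Nagumo model, Rogers--McCulloch model, moving controls, global exact controllability to trajectories.

\section{Introduction}

Our aim is to give an elementary proof of the controllability theorem of Kunisch and Souza \cite{KS} for the monodomain equations, and to remove its smallness condition.

These equations describe the electrical activation of cardiac tissue. They couple a parabolic equation for the transmembrane voltage $v$ with an ordinary differential equation for a gating variable $w$. For a fibre of length $L>0$ and a time horizon $T>0$, with $Q=(0,L)\times(0,T)$, they read
\begin{equation}\label{eq:mono}
\left\{
\begin{array}{lcl}
v_t-(\sigma(x)v_x)_x+\Iion(v,w)=\Ii-\Ie &\text{in}& Q,\\[2pt]
w_t=\gamma(v-\beta w) &\text{in}& Q,\\[2pt]
\sigma v_x\big|_{x=0}=\sigma v_x\big|_{x=L}=0 &\text{on}& (0,T),\\[2pt]
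v(\cdot,0)=v_0,\quad w(\cdot,0)=w_0 &\text{in}& (0,L).
\end{array}
\right.
\end{equation}
The conductivity $\sigma\in C^1([0,L])$ is strictly positive. The intracellular stimulus $\Ii$ is given, and the extracellular stimulus $\Ie$ is the control. The ionic current is that of FitzHugh--Nagumo or of Rogers--McCulloch, respectively
\[
\Iion(v,w)=bv(v-a)(v-1)+cw\qquad\text{or}\qquad \Iion(v,w)=bv(v-a)(v-1)+cvw ,
\]
and $a,b,c,\beta,\gamma$ are positive constants. We write
\[
H=L^2(0,L),\qquad V=H^1(0,L),\qquad H^2_\nu=\{u\in H^2(0,L):u_x(0)=u_x(L)=0\}.
\]
For initial data in $H\times H$ and stimuli in $L^2(Q)$, system \eqref{eq:mono} has a unique variational solution (Proposition~\ref{prop:wp}). A \emph{trajectory} is a solution $(\bar v,\bar w)$ with $\Ie=0$. Its initial state is denoted by $(\bar v_0,\bar w_0)$.

At time $t$ the control acts in a set $\om(t)\subset(0,L)$, and supports are taken relative to $(0,L)$. We identify $\om$ with $\{(x,t):x\in\om(t)\}$, and we call $[0,L]\times\{0\}$ and $[0,L]\times\{T\}$ the \emph{bottom} and the \emph{top} of $\Qb$. All we need is that $\om$ forms a barrier between them.

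\begin{Assumption}\label{ass}
There are a compact set $\Gamma\subset\Qb$ and a number $\rho>0$ such that
\begin{enumerate}
\item[a)] every continuous path in $\Qb$ from the bottom to the top meets $\Gamma$;
\item[b)] every point of $Q$ at distance less than $\rho$ from $\Gamma$ belongs to $\om$.
\end{enumerate}
\end{Assumption}

\begin{thm}\label{thm:main}
Let Assumption~\ref{ass} hold, let $\Ii\in L^2(Q)$, and let $(\bar v,\bar w)$ be a trajectory with initial state in $H\times H$. Let $(v_0,w_0)\in H\times H$ satisfy
\begin{equation}\label{eq:compat}
w_0-\bar w_0\in H^2_\nu .
\end{equation}
Then there is a control $\Ie\in L^2(Q)$, with $\operatorname{supp}\Ie(\cdot,t)\subset\om(t)$ for all $t\in(0,T)$, such that the solution of \eqref{eq:mono} satisfies
\begin{equation}\label{eq:goal}
(v,w)(\cdot,T)=(\bar v,\bar w)(\cdot,T)\quad\text{in }(0,L).
\end{equation}
Conversely, if \eqref{eq:compat} fails, no control in $L^2(Q)$ achieves \eqref{eq:goal}.
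\end{thm}

In \cite{KS} the control domain is described through a moving subregion $\om_0\subset\om$, with the following properties.
\begin{enumerate}
\item[(M1)] The sets $\om_0(t)$, $0<t<T$, cover $(0,L)$. For some $0<t_1<t_2<T$, the set $(0,L)\setminus\om_0(t)$ has two components when $t_1<t<t_2$, and one component for all other $t\in(0,T)$.
\item[(M2)] For some $\rho>0$, $\om$ contains every point of $Q$ at distance less than $\rho$ from $\om_0$.
\item[(M3)] $\om_0$ is a connected subset of the $(x,t)$-plane, as it is when $\om_0(t)$ is an interval that moves continuously.
\end{enumerate}
Condition (M1) is \cite[Assumption 1]{KS}. On its own it does not imply controllability (Remark~\ref{rmq:literal}), so it must be read together with the other conventions of that paper. Condition (M2) is the nesting of regions imposed at the start of \cite[Section 2.1]{KS}.\footnote{It is written there with $\overline\om$ in place of $\om$. The estimates of \cite{KS} do not distinguish the two sets.} Condition (M3) spells out the word ``moving''. It is tacit in \cite{KS}, where the motion enters through a Carleman weight that was constructed in \cite{CRZ} for regions carried by a flow. So that nothing depends on our way of phrasing (M3), we also allow in its place the property on which the proof in \cite{KS} rests, namely part of the conclusion of \cite[Lemma 1]{KS}:
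\begin{enumerate}
\item[(M3$'$)] There is $\eta\in C^1(\Qb)$ such that, on $\Qb\setminus\overline{\om}_0$, the derivative $\eta_t$ does not vanish, is positive at $t=0$ and is negative at $t=T$.
\end{enumerate}

\begin{cor}\label{cor:KS}
Suppose that {\rm(M1)}, {\rm(M2)} and either {\rm(M3)} or {\rm(M3$'$)} hold. Let $\Ii\in L^2(Q)$ and $(\bar v_0,\bar w_0)\in H\times H^2_\nu$. Then for every $(v_0,w_0)\in H\times H^2_\nu$ there is a control $\Ie\in L^2(Q)$, with $\operatorname{supp}\Ie(\cdot,t)\subset\om(t)$ for all $t\in(0,T)$, for which \eqref{eq:goal} holds.
\end{cor}

This contains \cite[Theorem 1]{KS}. That theorem has the same conclusion, and assumes in addition that $\Ii\in H^1(0,T;V)$, that $\bar v_0\in H^3(0,L)\cap H^2_\nu$, and that $(v_0,w_0)$ is close to $(\bar v_0,\bar w_0)$ in $H\times H^2_\nu$.

The idea of the proof is to prescribe the state and read off the control. Let $(\hat v,\hat w)$ be the uncontrolled solution starting at $(v_0,w_0)$. Take a smooth function $\chi$ that equals $1$ below the barrier, equals $0$ above it, and varies only in $\om$. Set
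\begin{equation}\label{eq:ansatz}
w=\bar w+\chi(\hat w-\bar w),\qquad
v=\bar v+\chi(\hat v-\bar v)+\gamma^{-1}\chi_t(\hat w-\bar w).
\end{equation}
The last term makes the equation for $w$ hold exactly. Outside $\om$ the pair $(v,w)$ coincides locally with one of two uncontrolled solutions. The error in the equation for $v$ is therefore supported in $\om$, and this error is the control. It only remains to check that it is square integrable.

Let us place this among earlier results. Eliminating $w$ from \eqref{eq:mono} gives a heat equation with memory, and such equations are in general not null controllable from a fixed subregion \cite{GI}. Moving controls were used to overcome an obstruction of this kind by Martin, Rosier and Rouchon \cite{MRR}, by Fourier analysis, and by Chaves-Silva, Rosier and Zuazua \cite{CRZ}, by Carleman inequalities. One hypothesis of \cite{CRZ} is a version of Assumption~\ref{ass}\,a) for paths parametrized by time. Linear heat equations with memory were treated by Carleman inequalities in \cite{CZZ}, and a sharp geometric condition for analytic kernels was found in \cite{WZZ}. The closest work is \cite{KS}. Its proof combines Carleman inequalities for the two equations, higher regularity of the target, a weighted null controllability result for the linearized system, and the Lyusternik--Graves theorem.

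The devices we use are classical. Joining free solutions by cut-off functions is a standard step in controllability; see for instance \cite{ACO} for hyperbolic systems. The last term in \eqref{eq:ansatz} is a simple instance of the fictitious control method \cite{GP,CL}, and a control is removed from the ordinary differential equation in a similar way in \cite[Section 2]{CRZ}. Identity \eqref{eq:identity} below is an integrated form of the change of unknown used in \cite{CRZ,KS}. What appears to be new is the observation that, for a sweeping control region, these devices suffice and no observability estimate is needed. This has two consequences.
\begin{itemize}
\item Size of the data. The nonlinearity is only evaluated on known functions, so the initial state may be far from the target.
\item Regularity. Nothing is linearized around the target, so it may be any variational solution. The one remaining condition, \eqref{eq:compat}, is necessary.
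\end{itemize}

Section~\ref{sec:prelim} constructs $\chi$ and gives two regularity lemmas. Section~\ref{sec:control} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:KS}. For completeness, Appendix~\ref{app} contains the standard proof that \eqref{eq:mono} is well posed.

\section{Preliminaries}\label{sec:prelim}

\subsection{A cut-off function adapted to the moving control}

\begin{lemma}\label{lem:chi}
Under Assumption~\ref{ass} there is $\chi\in C^\infty(\Qb)$ such that
\begin{enumerate}
\item[(i)] $\chi=1$ near the bottom and $\chi=0$ near the top;
\item[(ii)] $\chi_x(0,t)=\chi_x(L,t)=0$ for all $t\in[0,T]$;
\item[(iii)] every point of $Q\setminus\om$ has a neighbourhood on which $\chi\equiv0$ or $\chi\equiv1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the relatively open set of points that can be joined to the bottom by a path in $\Qb\setminus\Gamma$. By a), it contains no point of the top. Fix $0<\varepsilon<\min\{\rho,T\}/4$ and define on $\Qb$
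\[
\chi_0=1\ \text{ if }t\le2\varepsilon,\qquad
\chi_0=1_D\ \text{ if }2\varepsilon<t<T-2\varepsilon,\qquad
\chi_0=0\ \text{ if }t\ge T-2\varepsilon .
\]
Let $P\in Q\setminus\om$, and let $B_r$ be the set of points of $\Qb$ at distance less than $r$ from $P$. By b), the convex set $B_{4\varepsilon}$ misses $\Gamma$, so $1_D$ is constant on it. If $B_{2\varepsilon}$ meets $\{t\le2\varepsilon\}$, then $B_{4\varepsilon}$ meets the bottom and this constant is $1$. If $B_{2\varepsilon}$ meets $\{t\ge T-2\varepsilon\}$, it is $0$ for the same reason. In all cases $\chi_0$ is constant on $B_{2\varepsilon}$.

Extend $\chi_0$ to $\mathbb R^2$ so that it is even and $2L$-periodic in $x$, equal to $1$ for $t<0$ and equal to $0$ for $t>T$. The extension is constant on the whole disc of radius $2\varepsilon$ about $P$, since folding a point back into $\Qb$ does not increase its distance from $P$. Let $\chi$ be the convolution of $\chi_0$ with a radial mollifier supported in the disc of radius $\varepsilon$. Then (i) and (iii) hold, and (ii) holds because $\chi$ is even about $x=0$ and about $x=L$.
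\end{proof}

\subsection{Regularity of solutions}

Define $A:V\to V'$ by $\langle Au,\varphi\rangle=\int_0^L\sigma u_x\varphi_x\,dx$. For $u\in V$, we have $Au\in H$ exactly when $\sigma u_x\in H^1_0(0,L)$, that is, when $u\in H^2_\nu$. In that case $Au=-(\sigma u_x)_x$ and
\begin{equation}\label{eq:elliptic}
\|u\|_{H^2}\le C(\|u\|_V+\|Au\|_H).
\end{equation}
Put
\[
\mathcal V=L^2(0,T;V)\cap H^1(0,T;V')\subset C([0,T];H),\qquad \mathcal W=H^1(0,T;H).
\]
A \emph{variational solution} of \eqref{eq:mono} is a pair $(v,w)\in\mathcal V\times\mathcal W$ that takes the initial values and satisfies $v_t+Av+\Iion(v,w)=\Ii-\Ie$ in $L^2(0,T;V')$ and $w_t=\gamma(v-\beta w)$ in $L^2(Q)$. The next lemma shows that the nonlinear term makes sense. For $0<\tau\le T$, let $Q_\tau=(0,L)\times(0,\tau)$ and $Y_\tau=C([0,\tau];H)\cap L^2(0,\tau;V)$.

\begin{lemma}\label{lem:ion}
The map $\Iion:Y_\tau\times C([0,\tau];H)\to L^2(Q_\tau)$ is bounded and Lipschitz on bounded sets, uniformly in $\tau\le T$. In particular $\Iion(v,w)\in L^2(Q)$ for all $(v,w)\in\mathcal V\times\mathcal W$.
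\end{lemma}

\begin{proof}
The one-dimensional inequality $\|u\|_{L^\infty}^2\le C\|u\|_H\|u\|_V$ gives $\|u\|_{L^4(0,\tau;L^\infty)}\le C\|u\|_{Y_\tau}$. Hence
\[
\|u_1u_2u_3\|_{L^2(Q_\tau)}\le C\|u_1\|_{Y_\tau}\|u_2\|_{Y_\tau}\|u_3\|_{C([0,\tau];H)} .
\]
Each of the monomials $v^3,v^2,v,vw,w$ is such a product, with some factors equal to $1$.
\end{proof}

\begin{propo}\label{prop:wp}
For $(v_0,w_0)\in H\times H$ and $\Ii,\Ie\in L^2(Q)$, system \eqref{eq:mono} has exactly one variational solution.
\end{propo}

This known fact is also the starting point of \cite{KS}; see \cite{BCP} and Appendix~\ref{app}.

The control will contain two space derivatives of $\hat w-\bar w$. They are available because integrating the parabolic equation in time gains two derivatives in space. From now on $k=\gamma\beta$.

\begin{lemma}\label{lem:gain}
Let $(y,z)\in\mathcal V\times\mathcal W$ satisfy $y_t+Ay=F\in L^2(Q)$ and $z_t+kz=\gamma y$. Then $\zeta(t):=z(t)-e^{-kt}z(0)$ belongs to $C([0,T];H^2_\nu)$.
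\end{lemma}

\begin{proof}
We have $\zeta(t)=\gamma\int_0^te^{-k(t-s)}y(s)\,ds$, so $\zeta\in C([0,T];V)$. Apply $A$, substitute $Ay=F-y_t$, and integrate by parts in time. This gives, in $V'$,
\begin{equation}\label{eq:identity}
\gamma^{-1}A\zeta(t)=e^{-kt}y(0)-y(t)+\int_0^te^{-k(t-s)}(F+ky)(s)\,ds .
\end{equation}
The right-hand side belongs to $C([0,T];H)$, and \eqref{eq:elliptic} completes the proof.
\end{proof}

\section{Exact controllability to trajectories}\label{sec:control}

\subsection{Construction of the control}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\hat v,\hat w)$ solve \eqref{eq:mono} with initial state $(v_0,w_0)$ and $\Ie=0$. Set
\[
y=\hat v-\bar v,\qquad z=\hat w-\bar w,\qquad \hat I=\Iion(\hat v,\hat w),\qquad \bar I=\Iion(\bar v,\bar w).
\]
Then $z_t+kz=\gamma y$ and, by Lemma~\ref{lem:ion}, $y_t+Ay=\bar I-\hat I\in L^2(Q)$. Lemma~\ref{lem:gain} and \eqref{eq:compat} give $z\in C([0,T];H^2_\nu)\cap\mathcal W$. Take $\chi$ from Lemma~\ref{lem:chi}. By (ii), $\chi_{tx}$ vanishes at $x=0$ and $x=L$, so also
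\begin{equation}\label{eq:reg}
\chi_tz\in C([0,T];H^2_\nu)\cap\mathcal W\subset\mathcal V .
\end{equation}
Define, as in \eqref{eq:ansatz},
\[
v=\bar v+\chi y+\gamma^{-1}\chi_tz\in\mathcal V,\qquad w=\bar w+\chi z\in\mathcal W .
\]
By (i), $(v,w)$ equals $(\hat v,\hat w)$ near $t=0$ and equals $(\bar v,\bar w)$ near $t=T$. So it starts at $(v_0,w_0)$ and satisfies \eqref{eq:goal}.

The equation for $w$ holds, since
\[
w_t+kw-\gamma v=(\bar w_t+k\bar w-\gamma\bar v)+\chi(z_t+kz-\gamma y)+\chi_tz-\chi_tz=0 .
\]

We turn to the equation for $v$. For $\varphi\in V$ and almost every $t$, an integration by parts gives
\[
\langle A(\chi y),\varphi\rangle-\langle Ay,\chi\varphi\rangle
=\int_0^L\sigma\chi_x(y\varphi_x-y_x\varphi)\,dx
=-\int_0^L\big[(\sigma\chi_x)_xy+2\sigma\chi_xy_x\big]\varphi\,dx ,
\]
with no boundary terms because of (ii). Therefore
\[
v_t+Av=\Ii-\bar I+\chi(\bar I-\hat I)+R,
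\]
where
\[
R=\big[\chi_t-(\sigma\chi_x)_x\big]y-2\sigma\chi_xy_x+\gamma^{-1}\big[(\chi_tz)_t-(\sigma(\chi_tz)_x)_x\big].
\]
We have $R\in L^2(Q)$, by \eqref{eq:reg} and $y\in L^2(0,T;V)$. Thus $(v,w)$ is the solution of \eqref{eq:mono} for the control
\begin{equation}\label{eq:control}
\Ie:=\chi\hat I+(1-\chi)\bar I-\Iion(v,w)-R ,
\end{equation}
which belongs to $L^2(Q)$ by Lemma~\ref{lem:ion}.

On an open set where $\chi\equiv1$ we have $R=0$ and $(v,w)=(\hat v,\hat w)$, so $\Ie=0$. On an open set where $\chi\equiv0$ we have $R=0$ and $(v,w)=(\bar v,\bar w)$, so again $\Ie=0$. By (iii), $\Ie$ vanishes on an open set containing $Q\setminus\om$. Hence $\operatorname{supp}\Ie(\cdot,t)\subset\om(t)$ for all $t\in(0,T)$.

For the converse, suppose that some $\Ie\in L^2(Q)$ achieves \eqref{eq:goal}. Apply Lemma~\ref{lem:gain} to $(v-\bar v,w-\bar w)$, with $F=\bar I-\Iion(v,w)-\Ie$. At $t=T$ it gives $-e^{-kT}(w_0-\bar w_0)\in H^2_\nu$, which is \eqref{eq:compat}.
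\end{proof}

\subsection{Moving control domains}

We use the following classical fact \cite[Lemma 2]{Mae}: in a closed rectangle, a continuous path joining the left and right sides meets every continuous path joining the bottom and the top.

\begin{proof}[Proof of Corollary~\ref{cor:KS}]
By Theorem~\ref{thm:main} it is enough to verify Assumption~\ref{ass}. Take $\Gamma=\overline{\om}_0$, so that b) is (M2). Suppose that some path $\pi$ from the bottom to the top misses $\Gamma$.

Under (M3), $\Gamma$ is connected, and by (M1) it meets both $\{x=0\}$ and $\{x=L\}$. The points of $\Qb$ at distance less than $\operatorname{dist}(\pi,\Gamma)$ from $\Gamma$ form a connected, relatively open set. This set is path connected, so it contains a path from the left side to the right side. That path misses $\pi$, which is impossible.

Under (M3$'$), the continuous function $\eta_t$ passes from a positive to a negative value along $\pi$ without vanishing, which is also impossible.
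\end{proof}

\begin{rmq}
An interval that travels from one end of the fibre to the other needs no enlargement as in (M2). Let $\om(t)=(l(t),r(t))$ with $l<r$ continuous, $l=0$ on $(0,t_1]$ and $r=L$ on $[t_2,T)$. Let $\Gamma$ be the graph of the midpoint $(l+r)/2$ over $[t_1/2,(t_2+T)/2]$, joined by horizontal segments to $x=0$ at its lower end and to $x=L$ at its upper end. Then a) holds by the fact just quoted, and b) holds by compactness.
\end{rmq}

\begin{rmq}\label{rmq:literal}
Condition (M1) alone does not imply even local controllability. Let $\om=\om_0$ be given by $\om(t)=(L/4,L/2)$ for $t_1<t<t_2$, $\om(t_2)=(L/4,L)$, and $\om(t)=(0,L/2)$ otherwise. Then (M1) holds, but every admissible control vanishes almost everywhere in $(L/2,L)\times(0,T)$. Take $\Ii=0$, $(\bar v,\bar w)=(0,0)$, $w_0=0$ and $v_0=\delta\,1_{(3L/4,L)}$ with any $\delta>0$. If \eqref{eq:goal} held, then \eqref{eq:identity} at $t=T$ would give
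\[
v_0=\int_0^Te^{ks}\big(\Iion(v,w)-kv\big)(s)\,ds\qquad\text{in }(L/2,L).
\]
Here $v\in L^2(0,T;V)\cap L^4(0,T;L^\infty)$ and $w\in C([0,T];V)$, so the integrand belongs to $L^1(0,T;V)$. Hence $v_0\in H^1(L/2,L)$, which is false.

If $\om_0$ is disconnected and some path from the bottom to the top avoids $\overline\om_0$, the proof of Corollary~\ref{cor:KS} shows that the weight of \cite{KS} does not exist. The argument of \cite{KS} does not apply to such regions, and we make no claim about them.
\end{rmq}

\appendix
\section{Well-posedness of the monodomain equations}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
Let $f=\Ii-\Ie$. By Lions' theorem \cite[Theorem 10.9]{Bre}, for $G\in L^2(Q_\tau)$ the linear problem $u_t+Au=G$, $u(0)=v_0$, has exactly one solution in $L^2(0,\tau;V)\cap H^1(0,\tau;V')$. The energy identity gives
\[
\|u\|_{Y_\tau}\le C_0\big(\|v_0\|_H+\tau^{1/2}\|G\|_{L^2(Q_\tau)}\big),
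\]
with $C_0$ independent of $\tau\le T$. Given $v\in Y_\tau$, put $w(t)=e^{-kt}w_0+\gamma\int_0^te^{-k(t-s)}v(s)\,ds$, and let $\Phi(v)$ be the solution $u$ for $G=f-\Iion(v,w)$. The solutions of \eqref{eq:mono} on $(0,\tau)$ correspond to the fixed points of $\Phi$.

Let $M\ge C_0\|v_0\|_H+1$. By Lemma~\ref{lem:ion}, $\Phi$ is a contraction of the closed ball of radius $M$ in $Y_\tau$ once $\tau$ is small in terms of $M$, $\|w_0\|_H$ and $\|f\|_{L^2(Q)}$. This gives existence on an interval whose length is controlled by the norms of the data. Since $M$ may be taken arbitrarily large, it also gives uniqueness.

Finally, by Young's inequality the term $bv^4$ absorbs the terms in $v^3$ and $v^2w$, so that $v\,\Iion(v,w)\ge-C(v^2+w^2)$ for both ionic models. Testing the two equations with $v$ and $w$ yields
\[
\frac{d}{dt}\big(\|v\|_H^2+\|w\|_H^2\big)\le C\big(\|v\|_H^2+\|w\|_H^2\big)+\|f(t)\|_H^2 .
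\]
By Gronwall's lemma $(v,w)$ stays bounded in $H\times H$, so finitely many local steps reach $t=T$.
\end{proof}

\end{document}
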